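\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\def\calD{{\mathcal D}}
\def\calH{{\mathcal H}}
\def\calM{{\mathcal M}}
\def\Complex{{\bf C}}
\def\Integer{{\bf Z}}
\def\bm{{\bf m}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Complete spectrum of the XYZ chain with continuous spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spectrum of the inhomogeneous XYZ chain whose spins are
infinite-dimensional representations of the Sklyanin algebra, and with it
the spectrum of the Bazhanov--Sergeev model. It is simple, and it is in
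bijection with the entire solutions of Baxter's equation. For real nomes
all Bethe roots are real, and every $N$-tuple of non-negative integers
labels exactly one eigenvector.
\end{abstract}

\section{Introduction}

The spin-1/2 XYZ chain was solved by Baxter \cite{bax}. His solution was
recast as an algebraic Bethe Ansatz in \cite{tf}, extended to the
finite-dimensional representations of the Sklyanin algebra in \cite{take},
and carried to the Gaudin limit by Sklyanin and Takebe \cite{st}. The last
paper ends with questions which concern the chain as much as its limit.
Can the condition on the total spin be dropped? Are all eigenvectors
obtained? Is Baxter's functional equation a separated equation, which by
itself characterizes the spectrum? (For a recent conjecture and numerical
evidence in spin 1/2 see \cite{qsys}.)

These questions are sharpest for continuous spins, when the Sklyanin
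algebra \cite{skl} acts on square-integrable functions on a circle. The
Hilbert space then has infinite dimension and the algebraic Bethe Ansatz is
not available. The $Q$ operator of this chain is the transfer matrix of the
Bazhanov--Sergeev model \cite{bs}, the ``master solution'' of the
star-triangle relation. Its commutativity and the operator form of Baxter's
equation are known \cite{bs,zab,ds,cdkk}, and its free energy was computed
in \cite{bs} by the inversion relation method. As far as we know, its
spectrum has not been determined.

Spectral theorems of this kind exist for simpler models. For the Toda chain
see \cite{toda,pg,an}. For the rational Gaudin model with principal series
spins the result is the analytic Langlands correspondence in genus zero
\cite{efk,at}, and in genus one compactness of the Hecke operators is proved
in \cite{kly}. The lattice sinh-Gordon model is treated in \cite{bt,dkm}.
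For models of XYZ type the usual tool, a unitary separation of variables,
is missing: the construction of \cite{st2} concerns the Gaudin limit and is
formal. In the one-variable case Ruijsenaars \cite{rui} obtained eigenbases
of elliptic difference operators from Hilbert--Schmidt kernels, and we
borrow this point of view.

We prove that Baxter's equation does characterize the spectrum, for any
number of sites and with no condition on the total spin
(Theorem~\ref{main}). No separating transform is used. A positive
determinant shows that every entire solution is real and nondegenerate, and
the maximum principle bounds it. Solutions and their multiplicities in the
spectrum can therefore be followed to a limit in which the $Q$ operator
becomes a free fermion matrix. The formula of \cite{bs} for the free
energy follows, with exponentially small error.

\section{Inhomogeneous XYZ model with continuous spins}

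Fix $\gamma>0$ and a number $\delta$. We allow $0\le\delta<\gamma$ (the
{\em real regime}) and purely imaginary $\delta$ (the {\em complex
regime}). Put
$$
 \omega_1=\gamma+\delta,\quad \omega_2=\gamma-\delta,\quad
 p=e^{-2\omega_1},\quad q=e^{-2\omega_2},\quad h=e^{-\omega_2}.
$$
Fractional powers of $p$ are defined by this exponent. With
$(z;p)=\prod_{j\ge0}(1-zp^j)$ and $(z;p,q)=\prod_{j,k\ge0}(1-zp^jq^k)$ let
$$
 \theta(z)=(z;p)(p/z;p),\qquad \Gamma(z)=\frac{(pq/z;p,q)}{(z;p,q)} .
$$
Then $\Gamma(qz)=\theta(z)\Gamma(z)$ and $\Gamma(z)\Gamma(pq/z)=1$. A bare
exponent $\pm$ inside $\theta$ or $\Gamma$ denotes the product over both
signs. In both regimes
$$
 d\nu(x)=\frac{(p;p)(q;q)}{2\,\Gamma(x^2)\Gamma(x^{-2})}\,\frac{dx}{2\pi ix}
$$
is a positive measure on the unit circle. The Hilbert space $\calH$
consists of the functions of $x_1,\dots,x_N$ which are square-integrable
for $d\nu^N$ and invariant under each inversion $x_n\mapsto1/x_n$.

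Choose real numbers $a_n,b_n$, with $n$ taken modulo $N$. List all of them
as $c_1,\dots,c_{2N}$ and put $c=\frac12\sum c_k$. We write
$\lambda=(\gamma,\delta,a,b)$ for the set of parameters. The model is {\em
homogeneous} if all $c_k$ vanish. For a spectral parameter $u$ set
$$
 \alpha_n=e^{i(u-a_n)-\gamma},\quad \beta_n=e^{i(b_n-u)-\gamma},\quad
 \alpha_n'=\alpha_n/h,\quad \beta_n'=\beta_n/h .
$$
Let $v(\xi)\in\Complex^2$ be the multiple of
$\bigl(\sum_jp^{j^2/4}\xi^j,\ \sum_j(-1)^jp^{j^2/4}\xi^j\bigr)$ for which
$$
 [\xi,y]:=\det(v(\xi),v(y))=\xi^{-1}\theta(\xi y^\pm).
$$
Write $\langle v|=\det(v,\cdot)$ and let $T_n$ be the shift
$x_n\mapsto hx_n$. The $L$ operator and the transfer matrix are
\begin{align}
 L_n(u)&=\sum_\pm\frac{x_n^{\mp1}}{\theta(x_n^{\pm2})}\,
 |v(\alpha_n'x_n^{\mp1})\rangle\langle v(\beta_{n-1}'x_n^{\mp1})|\;T_n^{\pm1},
 \label{L}\\
 \hat t(u)&=\prod_{n=1}^N\bigl(-ie^{-\delta+i(b_n-a_n)/2}\bigr)\;
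 \tr_{\Complex^2}L_N(u)\cdots L_1(u).\label{t}
\end{align}
Appendix~\ref{appA} identifies (\ref{L}) with the $L$ operator of \cite{st}
at a complex spin.

Put $e(u)=(-1)^Ne^{-2i(Nu-c)}$. For $j=1,2$ let $\Theta_j$ be the space of
entire functions with
$$
 t(u+\pi)=(-1)^Nt(u),\qquad t(u+i\omega_j/2)=e(u)\,t(u-i\omega_j/2).
$$
It has dimension $N$. Its elements are the multiples of
$\prod_n\vartheta_j(u-z_n)$ with $\sum z_n=c$, where
$$
 \vartheta_j(u)=\sin u\prod_{m\ge1}
 (1-e^{-2m\omega_j+2iu})(1-e^{-2m\omega_j-2iu}).
$$
The coefficients of the difference operator $\hat t(u)$ lie in $\Theta_1$,
because
\begin{equation}\label{vper}
 v(1/\xi)=v(\xi),\quad v(-\xi)=\sigma^1v(\xi),\quad
 v(p^{1/2}\xi)=p^{-1/4}\xi^{-1}\sigma^3v(\xi).
\end{equation}

Next let $f(u)=(e^{2iu-2\gamma};p)$ and $g(u)=(e^{2iu-2\gamma};p,q)$, so that
\begin{equation}\label{fg}
 g(u)=f(u)g(u+i\omega_2),\qquad \Gamma(e^{2iu-2\gamma})=g(-u)/g(u).
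\end{equation}
For $|\im u|<\gamma$ the {\em $Q$ operator} is the Hilbert--Schmidt operator
\begin{align}
 (\hat Q(u)\psi)(x)&=\prod_ng(u-a_n)g(b_n-u)\int K_u(x,y)\psi(y)\,d\nu^N(y),
 \label{Qop}\\
 K_u(x,y)&=\prod_n\Gamma(\alpha_nx_n^\pm y_n^\pm)\,
 \Gamma(\beta_nx_{n+1}^\pm y_n^\pm).\nonumber
\end{align}
It is the diagonal-to-diagonal transfer matrix of \cite{bs}.

Two functional equations describe the spectrum. They are {\em Baxter's
equation}
\begin{equation}\label{bax}
 t(u)Q(u)=A_+(u)Q(u+i\omega_2)+A_-(u)Q(u-i\omega_2),\qquad t\in\Theta_1,
\end{equation}
and the {\em Wronskian equation}
\begin{equation}\label{wr}
 Q(u+i\gamma)Q(u-i\gamma)-\varphi(u)Q(u+i\delta)Q(u-i\delta)=\Phi(u).
\end{equation}
Their coefficients are
\begin{gather*}
 A_\pm(u)=(\pm i)^Ne^{\mp i(Nu-c)}\prod_{k=1}^{2N}f(\pm(u-c_k)),\qquad
 \varphi(u)=\prod_{k=1}^{2N}2e^{-\gamma}\sin(u-c_k),\\
 \Phi(u)=\prod_{k=1}^{2N}g(u-c_k+i\gamma)\,g(c_k-u+i\gamma).
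\end{gather*}
Equation (\ref{wr}) is an elliptic version of the relation known for the
sinh-Gordon model \cite{zam,bt}. Every function $Q$ below is assumed to
satisfy $Q(u+\pi)=\pm Q(u)$, and the sign is called its {\em parity}. By a
{\em solution} we mean an entire function of this kind satisfying
(\ref{wr}). The solutions $Q$ and $-Q$ are counted as one.

\begin{theorem}\label{main}
Let $N\ge1$, let $a_n,b_n$ be real, and consider either regime.
\begin{enumerate}
\item[(i)] There are orthonormal bases $\{\psi_Q\}$ and $\{\psi'_Q\}$ of
$\calH$, indexed by the set of all solutions, such that
$\hat Q(u)\psi'_Q=Q(u)\psi_Q$.
\item[(ii)] Each solution $Q$ satisfies (\ref{bax}) with a function
$t_Q\in\Theta_1$, and $t_Q$ determines $Q$. Every non-zero entire function
satisfying (\ref{bax}) is a multiple of a solution.
\item[(iii)] Let $0<\delta<\gamma$. For real $u$ the operator $\hat t(u)$
is essentially self-adjoint on the elements of $\calH$ which are
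holomorphic near $\{|\log|x_n||\le\omega_2\text{ for all }n\}$, and
$\hat t(u)\psi_Q=t_Q(u)\psi_Q$. Thus the joint spectrum of $\hat t(u)$ is
simple, and $t\in\Theta_1$ belongs to it if and only if some non-zero
entire $Q$ satisfies (\ref{bax}).
\item[(iv)] In the real regime the zeros of $Q$ in $|\im u|\le\omega_1$,
called the {\em Bethe roots}, are real and simple. The function $t_Q$ has
$N$ real simple zeros modulo $\pi$, and none of them is a Bethe root.
Number them so that
$$
 z_1<\dots<z_N<z_{N+1}=z_1+\pi,\qquad z_1+\dots+z_N=c,
$$
and let $m_n$ be the number of Bethe roots in $(z_n,z_{n+1})$. Then
$Q\mapsto\bm=(m_1,\dots,m_N)$ is a bijection from the solutions onto
$\Integer_{\ge0}^N$.
\end{enumerate}
\end{theorem}

No growth condition is imposed on $Q$. Two bases appear in (i) because
$\hat Q(u)$ passes from one row of the diagonal lattice to the next. The
two-row operator $\hat Q(\bar u)^*\hat Q(u)$ has the eigenvalues $Q(u)^2$.

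\section{The $Q$ operator}

The operator identities of this section are known in algebraic form
\cite{bs,zab,ds,cdkk}. We derive them in the form needed on $\calH$. The
two integrals that we use are recalled in Appendix~\ref{appB}.

\begin{lemma}\label{exch}
For real $u,u'$ the operators $\hat Q(u')^*\hat Q(u)$ and
$\hat Q(u)\hat Q(u')^*$ are symmetric under $u\leftrightarrow u'$.
\end{lemma}

\begin{proof}
The kernel of $\hat Q(u)\hat Q(u')^*$ at $(x,x')$ is a product of $N$
one-dimensional integrals. The $n$-th of them is the integral $V$ of
(\ref{E7}) with the parameters
$$
 \alpha_n(u)x_n^{\pm1},\quad \overline{\alpha_n(u')}\,x_n'^{\pm1};\qquad
 \beta_n(u)x_{n+1}^{\pm1},\quad \overline{\beta_n(u')}\,x_{n+1}'^{\pm1}.
$$
Apply (\ref{E7}) with $\epsilon=e^{i(u'-u)}$. This interchanges $u$ and
$u'$ and produces the factor
$$
 \Gamma(e^{-2\gamma}\epsilon^{-1}x_n^\pm x_n'^\pm)\,
 \Gamma(e^{-2\gamma}\epsilon\,x_{n+1}^\pm x_{n+1}'^\pm),
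$$
whose product over $n$ is $1$. It also produces four scalar factors. By
(\ref{fg}) these interchange $u$ and $u'$ in the prefactors of (\ref{Qop}).
The other product is treated in the same way.
\end{proof}

\begin{lemma}\label{inv}
Let $\psi\in\calH$ be holomorphic near the torus. Then $\hat Q(u)\psi$
continues holomorphically across the line $\im u=-\gamma$, and
$$
 \hat Q(a_1-i\gamma)\psi=\Phi(a_1)^{1/2}\,U\psi
$$
with a unitary operator $U$. The operators $\hat Q(u)$, $u$ real, have no
common kernel, and neither have their adjoints.
\end{lemma}

\begin{proof}
Let $\calM_n$ be the transform $\calM(\alpha_n)$ of Appendix~\ref{appB} in
the $n$-th variable. By (\ref{fg}), $\hat Q(u)\psi$ is obtained by applying
$\prod_kg(c_k-u)\prod_n\calM_n$, in the variables $y$, to
$\prod_n\Gamma(\beta_nx_{n+1}^\pm y_n^\pm)\psi(y)$. Lemma~\ref{M} gives the
continuation.

At $u=a_1-i\gamma$ we have $\calM_1=1$, and the other $\calM_n$ are
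unitary. Since $|\beta_n|^2=pq$ there, the function
$D_n=\Gamma(\beta_nx_n^\pm x_{n+1}^\pm)$ has modulus one on the torus. So
the operator is $D_1\calM_2D_2\cdots\calM_ND_N$ times a scalar of modulus
$\Phi(a_1)^{1/2}$.

A vector orthogonal to the ranges of all $\hat Q(u)$ is, by continuation,
orthogonal to all the vectors $U\psi$, and hence vanishes. Up to a
relabelling of sites $\hat Q(u)^*$ is again a $Q$ operator, with $a$ and
$b$ interchanged. This proves the last assertion.
\end{proof}

For real $u,u'$ put $B(u,u')=\hat Q(u')^*\hat Q(u)$. By Lemma~\ref{exch}
these compact operators are self-adjoint, and $B(u_1,u_2)B(u_3,u_4)$ is
symmetric in all four arguments. So they commute and have a common
orthonormal eigenbasis. The same symmetry shows that the eigenvalue on a
basis vector $\psi'$ is $Q(u)Q(u')$ for a real function $Q$, and $Q\ne0$ by
Lemma~\ref{inv}.

Choose $u_0$ with $Q(u_0)\ne0$ and put $\psi=\hat Q(u_0)\psi'/Q(u_0)$. Then
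$\|\psi\|=1$, $\|\hat Q(u)\psi'\|=|Q(u)|$ and
$(\hat Q(u)\psi',\psi)=Q(u)$. Therefore
\begin{equation}\label{svd}
 \hat Q(u)\psi'=Q(u)\psi .
\end{equation}
The vectors $\psi$ are orthonormal, and complete by Lemma~\ref{inv}. Hence
also $\hat Q(u)^*\psi=Q(u)\psi'$, and both $\psi$ and $\psi'$ are
holomorphic for $|\log|x_n||<\gamma$.

We call $\pm Q$ an {\em eigenvalue} and write $\mult Q$ for its
multiplicity. It has a parity, since $K_{u+\pi}(x,y)=K_u(-x,y)$. By
Lemma~\ref{inv} and reflection it is holomorphic near the closed strip
$|\im u|\le\gamma$, and
\begin{equation}\label{norm}
 Q(a_1+i\gamma)Q(a_1-i\gamma)=\Phi(a_1).
\end{equation}

\begin{lemma}\label{TQ}
Exclude the case $N=1$, $e^{i(b_1-a_1)}=e^{2\delta}$. Then every eigenvalue
$Q$ is entire and satisfies (\ref{bax}) with some $t\in\Theta_1$. If
$\delta>0$, then $\hat t(u)\psi=t(u)\psi$.
\end{lemma}

\begin{proof}
We use Baxter's pair propagation argument. Fix $y$ and write
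$K_u=\prod_nk_n(x_n)$, where
$k_n(x)=\Gamma(\alpha_nx^\pm y_n^\pm)\Gamma(\beta_{n-1}x^\pm y_{n-1}^\pm)$.
Let $k_n^0$ be the same expression with $\alpha'=\alpha'_n$ and
$\beta'=\beta'_{n-1}$ in place of $\alpha_n$ and $\beta_{n-1}$. The
difference equation of $\Gamma$ gives
$$
 L_nk_n=k_n^0\,\frac{\alpha'\beta'x}{\theta(x^2)}\sum_\pm\pm\,
 [\alpha'x^{\pm1},y_n]\,[\beta'x^{\pm1},y_{n-1}]\;
 |v(\alpha'x^{\mp1})\rangle\langle v(\beta'x^{\mp1})| .
$$
Now use
$v_1\det(v_2,v_3)+v_2\det(v_3,v_1)+v_3\det(v_1,v_2)=0$ and
$[\xi/x,\xi x]=-\theta(\xi^2)\theta(x^2)/(\xi x)$. They give
\begin{align*}
 (L_nk_n)\,v(y_{n-1})&=k_n^0\,\beta'^{-1}\theta(\alpha'^2)\,
 \theta(\beta'x^\pm y_{n-1}^\pm)\;v(y_n),\\
 \langle v(y_n)|\,(L_nk_n)&=-k_n^0\,\alpha'^{-1}\theta(\beta'^2)\,
 \theta(\alpha'x^\pm y_n^\pm)\;\langle v(y_{n-1})| .
\end{align*}
So the product of the matrices $L_nk_n$ is triangular, and its trace is
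$$
 \prod_n\frac{\theta(\alpha_n'^2)}{\beta'_n}\,K_{u-i\omega_2}
 +\prod_n\frac{-\theta(\beta_n'^2)}{\alpha'_n}\,K_{u+i\omega_2}.
$$
Here $\theta(\alpha_n'^2)=f(u-a_n-i\omega_2)f(a_n-u)$ and
$\theta(\beta_n'^2)=f(b_n-u-i\omega_2)f(u-b_n)$. Inserting the prefactors of
(\ref{t}) and (\ref{Qop}), we obtain the identity of meromorphic kernels
\begin{equation}\label{opTQ}
 \hat t(u)\hat Q(u)=A_+(u)\hat Q(u+i\omega_2)+A_-(u)\hat Q(u-i\omega_2).
\end{equation}

Let $u$ be real and $x$ on the torus. If $\delta>0$, no pole in $y$ reaches
the torus, and we may integrate (\ref{opTQ}) against $\psi'(y)$. By
(\ref{svd}),
\begin{equation}\label{scal}
 Q(u)\,(\hat t(u)\psi)(x)
 =\bigl(A_+(u)Q(u+i\omega_2)+A_-(u)Q(u-i\omega_2)\bigr)\psi(x).
\end{equation}

If $\re\delta=0$, the poles $\alpha'_nx_n^{\pm1}$, $\beta'_nx_{n+1}^{\pm1}$
and their inverses lie on the circle. Outside the excluded case, for a
generic $x$ and for $u$ in a small interval, these four points differ from
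all four inverses. Indent the $y_n$ contour so that the points are inside
and their inverses outside, and integrate. Each resulting integral is the
limit of the integral over the torus with the shift $\omega_2$ replaced by
$r\omega_2$, as $r\uparrow1$. So (\ref{scal}) holds again, with $\psi$
defined at the shifted points by these limits.

In both cases fix $x$ and put $t(u)=(\hat t(u)\psi)(x)/\psi(x)\in\Theta_1$.
Then (\ref{bax}) holds near the real axis. The function $A_\pm$ has no
zeros for $\pm\im u>-\gamma$. Hence the recursion
\begin{equation}\label{rec}
 Q(u\pm i\omega_2)=\frac{t(u)Q(u)-A_\mp(u)Q(u\mp i\omega_2)}{A_\pm(u)},
 \qquad \pm\im u\ge0,
\end{equation}
extends $Q$ to an entire function.
\end{proof}

\section{Functional equations}

We now study (\ref{bax}) and (\ref{wr}) without reference to the operators.
Let $\calD Q$ be the right hand side of (\ref{bax}) and $W$ the left hand
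side of (\ref{wr}). Note that $\Phi$ has no zeros for $|\im u|<2\gamma$.

\begin{lemma}\label{equiv}
(a) If a non-zero entire $Q$ satisfies (\ref{bax}), then $W=C\Phi$ with a
constant $C\ne0$.

(b) Let $\rho>0$, let $\sigma$ be real, and let $|\sigma|+\rho<\gamma$. If
$Q$ is holomorphic for $|\im u-\sigma|<2\gamma+\rho$ and satisfies
(\ref{wr}), then $Q$ is entire and satisfies (\ref{bax}) with a unique
$t_Q\in\Theta_1$. This remains true for functions with values in the dual
numbers $\Complex[\eps]/(\eps^2)$.

(c) A solution also satisfies (\ref{bax}) with $\omega_1$ and $\omega_2$
interchanged everywhere.
\end{lemma}

\begin{proof}
Put $u_\pm=u\pm i\omega_2/2$. Let $U,V$ be the values of $Q$ at
$u+i\omega_1/2$ and $u-i\omega_1/2$, and let $P,P'$ be the values of
$\calD Q$ at these points. A subscript $\pm$ on $U$ or $V$ means a further
shift by $\pm i\omega_2$. Then
\begin{equation}\label{Wpm}
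 W(u_+)=U_+V-\varphi(u_+)UV_+,\qquad W(u_-)=UV_--\varphi(u_-)U_-V .
\end{equation}
From $f(u)=(1-e^{2iu-2\gamma})f(u+i\omega_1)$ and (\ref{fg}) one finds
$$
 \frac{e(u)^{\pm1}A_\pm(u\mp i\omega_1/2)}{A_\pm(u\pm i\omega_1/2)}
 =\varphi(u_\pm),\qquad
 \frac{e(u)A_-(u-i\omega_1/2)}{A_+(u+i\omega_1/2)}
 =\frac{\Phi(u_+)}{\Phi(u_-)} .
$$
Consequently
\begin{equation}\label{key}
 VP-e(u)UP'=A_+(u+i\omega_1/2)\,\Phi(u_+)
 \left(\frac{W(u_+)}{\Phi(u_+)}-\frac{W(u_-)}{\Phi(u_-)}\right).
\end{equation}

(a) The left hand side of (\ref{key}) vanishes because $t\in\Theta_1$. So
$W/\Phi$ has the periods $\pi$ and $i\omega_2$. It is holomorphic for
$|\im u|<2\gamma$, hence constant. The function
$J(y)=\frac1\pi\int_0^\pi\log|Q(u+iy)|\,du$ is convex. If $C=0$, then
$$
 J(\gamma)+J(-\gamma)-J(\re\delta)-J(-\re\delta)
 =\frac1\pi\int_0^\pi\log|\varphi|\,du=-2N\gamma<0,
$$
which contradicts convexity.

(b) For $|\im u-\sigma|<\frac12\re\omega_1+\rho$, equation (\ref{key}) gives
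$VP=eUP'$. The function
$$
 t_1=\bigl(eU_+P'-\varphi(u_+)V_+P\bigr)/\Phi(u_+)
$$
is holomorphic there. By (\ref{Wpm}) it satisfies $P=t_1U$ and $eP'=t_1V$.
So $t=\calD Q/Q$ is holomorphic for $|\im u-\sigma|<\re\omega_1+\rho$, and
$t(u+i\omega_1/2)=t_1(u)=e(u)t(u-i\omega_1/2)$. Thus $t\in\Theta_1$, and
(\ref{rec}) shows that $Q$ is entire. The argument uses only ring
operations and the fact that $Q$ is not a zero divisor, so it applies to
dual numbers.

(c) Equation (\ref{wr}) is symmetric in $\omega_1$ and $\omega_2$. For
entire $Q$ the construction of $t$ in (b) does not depend on their order.
\end{proof}

Since $\varphi(a_1)=0$, part (a) and (\ref{norm}) show that {\em the
eigenvalues in Lemma~\ref{TQ} are solutions}.

The next step is an orthogonality relation of the kind used in functional
separation of variables \cite{cgl}. Put
$$
 \mu(u)=\prod_k\frac1{g(u-c_k)g(c_k-u)},
$$
which is positive for real $u$. For $\tilde t\in\Theta_2$, (\ref{fg}) gives
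$(\tilde t\mu A_+)(u-i\omega_2)=(\tilde t\mu A_-)(u)$. Hence any two entire
functions $Q,Q'$ satisfy Green's formula
\begin{gather}
 \tilde t\mu\,(Q'\calD Q-Q\calD Q')=F(u_+)-F(u_-),\label{green}\\
 F(u)=(\tilde t\mu A_+)(u_-)\,\bigl(Q(u_+)Q'(u_-)-Q(u_-)Q'(u_+)\bigr).
 \nonumber
\end{gather}
The function $F$ is holomorphic for
$|\im u|<\gamma+\frac12\re\omega_2$. If $Q$ and $Q'$ have the same parity,
then $F$ has period $\pi$, and the integral of (\ref{green}) over
$[0,\pi]$ vanishes.

For a continuous $\pi$-periodic weight $w$ consider the pairing
\begin{equation}\label{pair}
 \Theta_1\times\Theta_2\ni(t,\tilde t)\longmapsto
 \int_0^\pi t\,\tilde t\,w\,\mu\,du .
\end{equation}
Evaluate a basis of $\Theta_j$ at $u_1,\dots,u_N$. Comparing zeros, we see
that the determinant is a non-zero multiple of
$\vartheta_j(\sum u_n-c)\prod_{m<n}\vartheta_j(u_m-u_n)$. By Andr\'eief's
identity the determinant of (\ref{pair}) is therefore a non-zero multiple of
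\begin{equation}\label{G}
 G(w)=\int_{[0,\pi]^N}(\vartheta_1\vartheta_2)\Bigl(\sum_nu_n-c\Bigr)
 \prod_{m<n}(\vartheta_1\vartheta_2)(u_m-u_n)\prod_n(w\mu)(u_n)\,du_n .
\end{equation}
In both regimes $\vartheta_1\vartheta_2$ is $\sin^2u$ times a positive
function on the real axis. So {\em the pairing (\ref{pair}) is
nondegenerate if $w\ge0$ and $w\ne0$}.

\begin{prop}\label{rigid}
Let $Q$ be a solution.
\begin{enumerate}
\item[(a)] Every entire $Q'$ with $\calD Q'=t_QQ'$ is a multiple of $Q$.
\item[(b)] If $Q'\ne\pm Q$ is a solution of the same parity, then
$G(QQ')=0$.
\item[(c)] $Q$ is real on the real axis.
\item[(d)] Let $\dot Q$ have the parity of $Q$ and be holomorphic in a
strip as in Lemma~\ref{equiv}(b). If it satisfies the linearization of
(\ref{wr}) at $Q$, then $\dot Q=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By (\ref{green}), $F$ has the periods $2\pi$ and $i\omega_2$. It is
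holomorphic in a period strip, hence constant, and it vanishes because
$\tilde t$ has zeros. So $Q'/Q$ is elliptic. A pole of $Q'/Q$ would give a
whole string $u_0+i\omega_2\Integer$ of zeros of $Q$. Then $U=U_+=0$ at a
point with $|\im u_+|<2\gamma$, and (\ref{Wpm}) contradicts
$\Phi(u_+)\ne0$. So $Q'/Q$ is constant.

(b) By (a) and (\ref{wr}) we have $t_Q\ne t_{Q'}$. By (\ref{green}) their
difference lies in the kernel of (\ref{pair}) for $w=QQ'$.

(c) The function $Q^*(u)=\overline{Q(\bar u)}$ is a solution of the same
parity, and $G(QQ^*)>0$. By (b), $Q^*=\pm Q$. The minus sign would make the
left hand side of (\ref{wr}) non-positive at $u=c_1$, whereas $\Phi(c_1)>0$.

(d) Apply Lemma~\ref{equiv}(b) to $Q+\eps\dot Q$. It shows that $\dot Q$ is
entire and $\calD\dot Q=t_Q\dot Q+\dot tQ$ with $\dot t\in\Theta_1$. By
(\ref{green}), $\dot t$ lies in the kernel of (\ref{pair}) for $w=Q^2$. So
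$\dot t=0$, and $\dot Q=CQ$ by (a). The linearized equation now reads
$2C\Phi=0$.
\end{proof}

Lemma~\ref{equiv} and Proposition~\ref{rigid}(a) prove
Theorem~\ref{main}(ii).

\section{Bethe roots}

\begin{prop}\label{roots}
Let $Q$ be a solution in the real regime. Its zeros in $|\im u|\le\omega_1$
are real and simple. The function $t_Q$ has $N$ real simple zeros modulo
$\pi$, all different from the zeros of $Q$.
\end{prop}

\begin{proof}
All zeros are counted modulo $\pi$ and with multiplicity. Suppose $Q$ has
$M$ zeros in $|\im u|<\omega_2$ and $m$ zeros on the line
$\im u=\omega_2$. On the real axis
$$
 t_QQ=2\re E,\qquad E(u)=A_+(u)Q(u+i\omega_2).
$$
Write $E=E_1\prod_{j=1}^m\sin(u-v_j)$, where the $v_j$ are real and $E_1$
has no real zeros.

We compute the change of $\arg E_1$ over one period along a line slightly
above the real axis. The factor $A_+$ contributes $-\pi N$. Since $Q$ is
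real, the argument principle shows that $Q(u+i\omega_2)$ contributes
$-\pi(M+2m)$. Each sine contributes $-\pi$. So $\arg E_1$ changes by
$-\pi(N+M+m)$.

It follows that $\re E_1$ is not identically zero and has at least $N+M+m$
distinct real zeros. Then $t_QQ$ has at least $N+M+2m$ real zeros. But
$t_Q$ has at most $N$ of them and $Q$ at most $M$. Hence $m=0$, all these
zeros are real, and they are distinct. By Lemma~\ref{equiv}(c) the same
argument applies with $\omega_1$ in place of $\omega_2$.
\end{proof}

A solution in the real regime thus has a label $\bm$, as defined in
Theorem~\ref{main}(iv), and $M=|\bm|=\sum m_n$ Bethe roots. The numbering
of the $z_n$ exists and is unique, because $\sum z_n\equiv c$ modulo $\pi$
and a cyclic renumbering changes the sum by $\pi$. By the proposition, the
label is constant in a continuous family of solutions.

To estimate solutions in both regimes we remove the bulk factor
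\begin{equation}\label{kappa}
 \kappa(u)=\exp\left(-\sum_{j\ge1}
 \frac{e^{-4j\gamma}\cos2ju}{j(1-p^j)(1-q^j)\cosh2j\gamma}\right),
 \qquad|\im u|<3\gamma .
\end{equation}
Let $s(u)=\theta_1(u)/\theta_4(u)$ be the ratio of Jacobi's theta functions
with nome $pq$, and let $k<1$ be the corresponding modulus. In
$|\im u|\le\gamma$ the function $s$ is holomorphic, and its only zeros are
simple zeros at $\pi\Integer$. We have $|s|=1$ on the boundary of this
strip and $|s|\le k^{1/2}$ on the real axis. Comparing Fourier series of
the logarithms gives
\begin{align*}
 \kappa(u+i\gamma)\kappa(u-i\gamma)&=g(u+i\gamma)g(-u+i\gamma),\\
 2e^{-\gamma}\sin u\;\kappa(u+i\delta)\kappa(u-i\delta)
 &=s(u)\,\kappa(u+i\gamma)\kappa(u-i\gamma).
\end{align*}
For a solution $Q$ put $X(u)=Q(u)/\prod_j\kappa(u-c_j)$. For real $u$,
equation (\ref{wr}) becomes
\begin{equation}\label{X}
 |X(u\pm i\gamma)|^2=1+X(u+i\delta)X(u-i\delta)\prod_{j=1}^{2N}s(u-c_j).
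\end{equation}
By the maximum principle $\max|X|^2\le1+k^N\max|X|^2$, the maximum being
taken over the strip. That is,
\begin{equation}\label{bound}
 |X(u)|^2\le(1-k^N)^{-1}\qquad(|\im u|\le\gamma).
\end{equation}

\begin{lemma}\label{compact}
Let $Q_j$ be solutions for parameters $\lambda_j\to\lambda$. Suppose they
do not tend to zero locally uniformly in $|\im u|<\gamma$. Then a
subsequence converges, locally uniformly on $\Complex$, to a solution for
$\lambda$.
\end{lemma}

\begin{proof}
By (\ref{bound}) a subsequence converges in the open strip to a non-zero
function. Since $\re\omega_2\le\gamma$, (\ref{bax}) and (\ref{bound}) show
that the $t_{Q_j}$ are bounded on some real interval. They lie in a
continuous family of finite-dimensional spaces, so they are locally bounded
on $\Complex$. By (\ref{rec}) the $Q_j$ are locally bounded too.
\end{proof}

In the homogeneous real regime we can say more. Let $u_1,\dots,u_M$ be the
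Bethe roots. The function $X_0=X/\prod_ls(u-u_l)$ has no zeros in the
strip, and by (\ref{X}) and (\ref{bound}) it satisfies
$1\le|X_0|^2\le(1-k^N)^{-1}$ on the boundary. It is real and of constant
sign on the real axis, so the parity of $Q$ is $(-1)^M$. For $k^N\le1/2$
the coefficient of $e^{2iju}$ in $\log(\pm X_0)$ is
$O(k^Ne^{-2|j|\gamma})$. Hence, for fixed $d>0$ and uniformly in $M$,
\begin{equation}\label{fact}
 Q(u)=\pm\,\kappa(u)^{2N}\,e^{O(k^N)}\prod_{l=1}^Ms(u-u_l)
 \qquad(|\im u|\le\gamma-d).
\end{equation}

\section{Completeness}

\begin{lemma}\label{local}
A solution $Q_0$ for $\lambda_0$ belongs to a continuous family of
solutions $Q_\lambda$, defined for $\lambda$ near $\lambda_0$. Every
solution close to $Q_0$ is in this family.
\end{lemma}

\begin{proof}
Choose small $\sigma$ and $\rho>0$ such that $Q_0$ has no zeros in
$|\im u-\sigma|\le\rho$, and put $\Lambda=2\gamma_0+\rho$. Consider the
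Banach space of functions $Q$ with the parity of $Q_0$ and
$$
 Q(u+i\sigma)=\sum_mr_me^{imu},\qquad
 \|Q\|=\sum_m|r_m|e^{\Lambda|m|}<\infty .
$$
Let $P_+$ and $P_-$ project onto the Fourier modes $m\ge0$ and $m<0$. With
$R=W-\Phi$ define
$$
 {\mathcal F}(Q,\lambda)=P_-R\bigl(\cdot+i\sigma+i(\Lambda-\gamma)\bigr)
 +P_+R\bigl(\cdot+i\sigma-i(\Lambda-\gamma)\bigr).
$$
This is an absolutely convergent Fourier series of period $\pi$. By
Lemma~\ref{equiv}(b), for $\lambda$ near $\lambda_0$ it vanishes exactly
when $Q$ is a solution.

In ${\mathcal F}$ the function $Q$ is evaluated on the two fixed boundary
lines $\im u=\sigma\pm\Lambda$, and otherwise only on interior lines.
Restriction to an interior line is compact and norm-continuous in the
shift. So ${\mathcal F}$ is quadratic in $Q$ with coefficients continuous
in $\lambda$. Its derivative at $(Q_0,\lambda_0)$ is, modulo compact
operators,
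$$
 \dot Q\longmapsto(r_+P_-+r_-P_+)\,I\dot Q,\qquad
 r_\pm=Q_0(\cdot+i\sigma\pm i\rho).
$$
Here
$I\dot Q=P_-\dot Q(\cdot+i\sigma+i\Lambda)+P_+\dot Q(\cdot+i\sigma-i\Lambda)$
is an isometry onto the absolutely convergent series of the given parity.
We have used that $P_\pm$ commute with multiplication operators modulo
compact ones.

The functions $r_\pm$ have no zeros, so $r_+P_-+r_-P_+$ is Fredholm, with
regularizer $r_+^{-1}P_-+r_-^{-1}P_+$. Letting $\rho\to0$ in $r_\pm$ deforms
it to an invertible multiplication operator, so its index is zero. The
derivative is injective by Proposition~\ref{rigid}(d), hence invertible.
The implicit function theorem finishes the proof.
\end{proof}

\begin{lemma}\label{global}
A solution can be continued, uniquely, along any path of parameters.
\end{lemma}

\begin{proof}
Suppose the continuation exists up to, but not including, a point
$\lambda_1$ of the path. If the solutions do not tend to zero in the open
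strip, Lemma~\ref{compact} gives a limit point which is a solution for
$\lambda_1$. Lemma~\ref{local} at this point extends the continuation.

Suppose they do tend to zero. By (\ref{X}), $|X|\to1$ uniformly on the
boundary of the strip. So the number $M$ of zeros in a period of the strip
is eventually constant. The mean value $J(y)$ of $\log|X|$ on the line
$\im u=y$ is even and convex. By Jensen's formula its slope is at most $M$
for $y<\gamma$. Thus $J(0)\ge J(\gamma)-M\gamma$ stays bounded below, a
contradiction.
\end{proof}

Put $\mult Q=0$ if a solution $Q$ is not an eigenvalue.

\begin{lemma}\label{mult}
For all parameters every eigenvalue is a solution. Along a continuous
family of solutions $\mult Q$ is constant.
\end{lemma}

\begin{proof}
The measure $d\nu$ is $d\nu_0=\frac12|1-x^2|^2\,dx/2\pi ix$ times a positive
density, continuous in $x$ and $\lambda$. Multiplying by square roots of
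this density, we regard $B_\lambda(u,u')$ as a norm-continuous family of
operators on one Hilbert space.

Let $Q_0$ be an eigenvalue or a solution for $\lambda_0$, and choose a real
$u_0$ with $Q_0(u_0)\ne0$. Only finitely many eigenvalues $Q$ have
$Q(u_0)^2>\frac12Q_0(u_0)^2$. So we can add to $B_\lambda(u_0,u_0)$ a small
real combination of operators $B_\lambda(u_j,u_j)$ with the following
effect. The sum $B_\lambda$ has eigenvalues
$b(Q)=Q(u_0)^2+\sum\epsilon_jQ(u_j)^2$, and at $\lambda_0$ these stay away
from $b(Q_0)\ne0$ unless $Q=\pm Q_0$.

Let $\Pi_\lambda$ be the spectral projection of $B_\lambda$ for a small
interval around $b(Q_0)$. Near $\lambda_0$ it is norm-continuous, has rank
$\mult Q_0$, and commutes with all $B_\lambda(u,u')$. Hence the eigenvalues
$Q$ which occur in its range satisfy $Q(u)Q(u')\to Q_0(u)Q_0(u')$ as
$\lambda\to\lambda_0$.

For a dense set of $\lambda$ these eigenvalues are solutions, by
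Lemma~\ref{TQ}. So an eigenvalue $Q_0$ is a solution by
Lemma~\ref{compact}. This proves the first assertion.

Now let $Q_0$ be any solution. By Lemmas~\ref{compact} and~\ref{local}, the
only eigenvalue which can occur in the range of $\Pi_\lambda$ is
$\pm Q_\lambda$. Its whole eigenspace lies in that range, because
$b(Q_\lambda)$ is close to $b(Q_0)$. Hence $\mult Q_\lambda=\mult Q_0$.
\end{proof}

It remains to compute the multiplicities at one convenient point.

\begin{lemma}\label{limit}
Consider the homogeneous model with fixed $\delta>0$, and fix $M_0$. If
$\gamma$ is large enough, each label with $|\bm|\le M_0$ belongs to exactly
one solution, and this solution has multiplicity one.
\end{lemma}

\begin{proof}
Put $\eps=e^{-\gamma}$. As $\eps\to0$ we have $k=O(\eps^2)$, and uniformly
in $|\im u|\le\gamma$
$$
 \kappa(u)=1+O(\eps^4),\qquad s(u)=2\eps\sin u\,\bigl(1+O(\eps^2)\bigr).
$$

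{\em The solutions.} Let $Q$ have label $\bm$, and put $M=|\bm|$ and
$N'=N+M$. By (\ref{fact}), on the real axis
$$
 A_+(u)Q(u+i\omega_2)={\rm const}\cdot e^{-iN'u}\,(1+o(1)).
$$
So the $N'$ real zeros of $t_QQ$ become equally spaced. The zeros $z_n$ of
$t_Q$ tend to the points $z_n^0$ determined by
$$
 z^0_{n+1}-z^0_n=\pi(m_n+1)/N',\qquad z_1^0+\dots+z_N^0=0 .
$$
The Bethe roots tend to the remaining points $u_l^0$ of
$z_1^0+(\pi/N')\Integer$ modulo $\pi$. Hence on the real axis
\begin{equation}\label{P}
 \eps^{-M}Q(u)\longrightarrow\pm P_\bm(u),\qquad
 P_\bm(u)=\prod_{l=1}^M2\sin(u-u_l^0).
\end{equation}
The roots of $P_\bm$ determine the $z_n^0$, so different labels give
different functions $P_\bm^2$.

If two solutions $Q\ne\pm Q'$ had the same label, then $G(QQ')=0$ by
Proposition~\ref{rigid}(b). But by (\ref{G}) and (\ref{P}),
$\eps^{-2MN}|G(QQ')|$ tends to a positive limit. So for large $\gamma$ each
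label with $|\bm|\le M_0$ occurs at most once. By (\ref{fact}) the
solutions with more than $M_0$ roots are $O(\eps^{M_0+1})$ on the real
axis, uniformly.

{\em The operator.} Let $u$ be real. The $SU(2)$ characters $\chi_m$ are
orthonormal for $d\nu_0$, and $d\nu=(1+O(\eps^2))d\nu_0$. Up to factors
$1+O(\eps^2)$, the singular values of $\hat Q(u)$ are therefore those of
the kernel $K_u$ on $L^2(d\nu_0^N)$.

This kernel is holomorphic in $\eps$. Its coefficient of $\eps^j$ has
degree at most $j$ in the variables $x_n+x_n^{-1}$, and likewise in $y$.
Grade the basis $e_\bm=\prod\chi_{m_n}(x_n)$ by $|\bm|$, and treat all
degrees above $M_0$ as a single block of index $M_0+1$. Then the block
$(M,M')$ of $K_u$ is $O(\eps^{\max(M,M')})$. We have
$$
 \prod_{\pm,\pm}\frac1{1-\alpha x^{\pm1}y^{\pm1}}
 =\frac1{1-\alpha^2}\sum_m\alpha^m\chi_m(x)\chi_m(y),
$$
and $\chi_l\chi_j=\chi_{l+j}+$ lower terms. So the diagonal block of degree
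$M$ is $\eps^M(S_M+O(\eps))$, where
$$
 S_Me_\bm=e^{iMu}\sum_{0\le j_n\le m_n}e^{-2iu\sum j_n}\,e_{\bm'},\qquad
 m_n'=m_n-j_n+j_{n-1}.
$$
This is a transfer matrix of the phase model (cf.\ \cite{ks}). It commutes
with the cyclic shift of the sites, and $S_M^*$ is $S_M$ times the inverse
shift. So $S_M$ is normal.

To diagonalize its transpose, write $m_n=\xi_n-\xi_{n+1}-1$, where the
integers $\xi_n$ satisfy $\xi_{n+N}=\xi_n-N'$ and are defined up to a common
translation. The sum over the $j_n$ becomes a sum over
$\xi_n\le\xi_n'<\xi_{n-1}$ with weight $z^{\sum(\xi'_n-\xi_n)}$, where
$z=e^{-2iu}$. Take any label of degree $M$ and put $\zeta_a=e^{2iz_a^0}$.
The $\zeta_a$ are distinct, have product $1$, and have a common $N'$-th
power. So
$$
 \Psi(\xi)=\det\bigl(\zeta_a^{\xi_n}\bigr)_{a,n=1}^N
$$
is translation invariant and not identically zero. Summing a geometric
series in each column gives
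$$
 \sum_{\xi'}z^{\sum(\xi'_n-\xi_n)}\Psi(\xi')
 =z^{-\sum\xi_n}\det\left(
 \frac{(z\zeta_a)^{\xi_n}-(z\zeta_a)^{\xi_{n-1}}}{1-z\zeta_a}\right)
 =\frac{1-(z\zeta_1)^{N'}}{\prod_a(1-z\zeta_a)}\,\Psi(\xi).
$$
The modulus of this eigenvalue is $|P_\bm(u)|$, for the chosen label $\bm$.

Fix $u$ such that the numbers $|P_\bm(u)|$ with $|\bm|\le M_0$ are non-zero
and distinct. The number of labels of degree $M$ equals the size of $S_M$.
So the $|P_\bm(u)|$ with $|\bm|=M$ are exactly the singular values of
$S_M$, each occurring once, and $S_M$ is invertible.

Now eliminate the off-diagonal blocks of $K_u$ successively, with the
diagonal blocks $M=0,\dots,M_0$ as pivots. Each step multiplies $K_u$ on
both sides by operators $1+O(\eps)$. It changes the remaining block
$(M',M'')$ by $O(\eps^{M'+M''-M})$, which is $O(\eps^{\max(M',M'')+1})$.
Hence $\hat Q(u)$ has one singular value $\eps^{|\bm|}(|P_\bm(u)|+o(1))$
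for each label with $|\bm|\le M_0$, and all the others are
$O(\eps^{M_0+1})$.

By (\ref{svd}) the singular values are also the numbers $|Q(u)|$, repeated
$\mult Q$ times. Comparison with (\ref{P}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two regimes meet at $\delta=0$, so the set of parameters is path
connected. Take any solution. By Lemma~\ref{global} we can continue it to
the homogeneous model with $\delta>0$, and then let $\gamma$ grow with
$\delta$ fixed. On the last part of the path its label is constant. By
Lemmas~\ref{mult} and~\ref{limit} it has multiplicity one. Every eigenvalue
is a solution by Lemma~\ref{mult}. With (\ref{svd}) this proves (i).

Part (ii) was proved in Section 4. In the real regime the path can be
chosen inside that regime. Continuation along it is a bijection between
sets of solutions which preserves labels. So (iv) follows from
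Proposition~\ref{roots} and Lemma~\ref{limit}.

In (iii), the vectors $\psi_Q$ lie in the stated domain because
$\omega_2<\gamma$, and they are eigenvectors by Lemma~\ref{TQ}. The
operator $\hat t(u)$ is symmetric on this domain (Appendix~\ref{appA}). A
symmetric operator with an orthonormal basis of eigenvectors is essentially
self-adjoint. The last sentence of (iii) follows from (i) and (ii).
\end{proof}

Finally, take the homogeneous model in the real regime and an imaginary $u$
with $|u|<\gamma$. The Boltzmann weights are then positive, and
$Z=\tr(\hat Q(\bar u)^*\hat Q(u))^J$ is the partition function of a
periodic square lattice with $4NJ$ edges.

\begin{cor}
Let $r=\max_{v\in{\bf R}}|s(u+v)|$, so that $r<1$. If $N,J\to\infty$ with
$Jk^N+Nr^{2J}\to0$, then
$$
 Z=\kappa(u)^{4NJ}\bigl(1+O(Jk^N+Nr^{2J})\bigr).
$$
\end{cor}

\begin{proof}
By Theorem~\ref{main}, $Z$ is the sum of $Q(u)^{2J}$ over all labels. By
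(\ref{fact}) the label $0$ contributes $\kappa(u)^{4NJ}e^{O(Jk^N)}$.
Relative to this, the other labels contribute at most
$e^{O(Jk^N)}\bigl((1-r^{2J})^{-N}-1\bigr)$.
\end{proof}

For the weight $\Gamma(e^{iu-\gamma}x^\pm y^\pm)$ without its prefactor,
the partition function per edge is thus $\kappa(u)/g(u)$. This is the value
found in \cite{bs}.

\section{Comments}

For continuous spins Theorem~\ref{main} answers the three questions
recalled in the introduction. There is no condition on the total spin, the
eigenvectors form a basis, and Baxter's equation alone selects the
spectrum. Part (iv) is an analogue of the Heine--Stieltjes theorem, with
the zeros of the eigenvalue in the role of the singular points.

The result can also be read as a difference analogue of the analytic
Langlands correspondence \cite{efk}. There an eigenvalue solves a second
order differential equation and its complex conjugate. Here it solves the
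two Baxter equations of Lemma~\ref{equiv}.

Some points remain open. We have not constructed a separating transform,
although (\ref{G}) suggests what its Plancherel measure should be. In the
complex regime we have characterized the spectrum but have not located the
zeros of $Q$. The theorem does not treat finite-dimensional spins. Nor does
it treat the Gaudin and hyperbolic limits, in which $k\to1$ and the bound
(\ref{bound}) degenerates.

\appendix
\section{The $L$ operator and the Sklyanin algebra}\label{appA}

We use the notation of the appendix of \cite{st}, with $w$ for the spectral
parameter. Put $p=e^{2\pi i\tau}$, $q=e^{4\pi i\eta}$ and $x=e^{2\pi iz}$.
The generators of the Sklyanin algebra act by
$$
 (S^a\psi)(z)=\frac{s_a(z-\ell\eta)\psi(z+\eta)-s_a(-z-\ell\eta)\psi(z-\eta)}
 {\theta_{11}(2z)},
$$
and this makes sense for every complex $\ell$. Let
$v_0=(\theta_{00}(\cdot;\tau/2),-\theta_{01}(\cdot;\tau/2))$. The product
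formulas for theta functions bring $L(w)=\sum_aW_a^L(w)S^a\otimes\sigma^a$
to the factorized form of \cite{kz}:
$$
 2\theta_{11}(w)L(w)=\sum_\pm\frac{
 |v_0(\frac w2\mp z+\ell\eta)\rangle\langle v_0(\frac w2\pm z-\ell\eta)|}
 {\theta_{11}(\pm2z)}\;e^{\pm\eta\,\partial/\partial z}.
$$
Up to a constant factor, and up to conjugation by $\sigma^3$ and by
$e^{2\pi iz^2/\eta}$, this is (\ref{L}) with
$$
 e^{2\pi iw}=e^{i(2u-a_n-b_{n-1})},\qquad
 q^{\ell+1/2}=p^{1/2}e^{i(b_{n-1}-a_n)} .
$$
So $a_n+b_{n-1}$ is the inhomogeneity at the site $n$, and $b_{n-1}-a_n$
is its continuous spin.

Let $u$ be real and $0<\delta<\gamma$. On the domain of
Theorem~\ref{main}(iii), $\hat t(u)\psi$ is invariant under the inversions
and has at most simple poles at $x_n=\pm1$. It is therefore regular there.
The density of $d\nu$ is proportional to
$\theta(x^2)(x^{-2};q)(qx^2;q)$ and cancels the denominators in (\ref{L}).
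So we may shift the contours. The transposes of the entries of $L_n$ with
respect to $d\nu$ form the matrix
$$
 L_n^t=h\sum_\pm\frac{x_n^{\pm1}}{\theta(x_n^{\pm2})}\,
 |v(\alpha_nx_n^{\pm1})\rangle\langle v(\beta_{n-1}x_n^{\pm1})|\;T_n^{\pm1}.
$$
Complex conjugation replaces $\alpha_n'$ and $\beta'_{n-1}$ in (\ref{L}) by
$p^{1/2}/\alpha_n$ and $p^{1/2}/\beta_{n-1}$. By (\ref{vper}),
$$
 \bar L_n=-e^{i(b_{n-1}-a_n)}\,\sigma^3L_n^t\sigma^3 .
$$
With the prefactor in (\ref{t}), this shows that $\hat t(u)$ is symmetric.

\section{Elliptic hypergeometric integrals}\label{appB}

We use two theorems of Spiridonov \cite{spi1,spi2}. If $|t_j|<1$ and
$t_1\cdots t_6=pq$, then
\begin{equation}\label{beta}
 \int\prod_{j=1}^6\Gamma(t_jy^\pm)\,d\nu(y)=\prod_{j<l}\Gamma(t_jt_l).
\end{equation}
Put $V(t_1,\dots,t_8)=\int\prod_{j=1}^8\Gamma(t_jy^\pm)\,d\nu(y)$. If
$t_1\cdots t_8=p^2q^2$ and $\epsilon^2=pq/(t_1t_2t_3t_4)$, then
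\begin{equation}\label{E7}
 V(t)=\prod_{1\le j<l\le4}\Gamma(t_jt_l)\Gamma(t_{j+4}t_{l+4})\;
 V(\epsilon t_1,\dots,\epsilon t_4,t_5/\epsilon,\dots,t_8/\epsilon),
\end{equation}
provided that all sixteen arguments of $V$ have modulus less than $1$.

For $|\alpha|<1$ define the transform
$$
 (\calM(\alpha)\psi)(x)=\frac1{\Gamma(\alpha^2)}
 \int\Gamma(\alpha x^\pm y^\pm)\psi(y)\,d\nu(y).
$$
Its inversion is due to Spiridonov and Warnaar \cite{sw} (see also
\cite{ds}). We need the following form.

\begin{lemma}\label{M}
Let $\psi(x)=\psi(1/x)$ be holomorphic near the unit circle. Then
$(\calM(\alpha)\psi)(x)$ extends holomorphically to a neighbourhood of
$|\alpha|=|x|=1$. We have $\calM(1)=1$, and $\calM(\alpha)$ is unitary for
$|\alpha|=1$.
\end{lemma}

\begin{proof}
Move the contour inward past the poles $y=\alpha x^{\pm1}$, to a fixed
circle $|y|=r<1$. This gives
$$
 \calM(\alpha)\psi=\frac12\sum_\pm
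 \frac{\Gamma(x^{\mp2})}{\Gamma(\alpha^{-2}x^{\mp2})}\,\psi(\alpha x^{\pm1})
 +\frac1{\Gamma(\alpha^2)}\int_{|y|=r}
 \Gamma(\alpha x^\pm y^\pm)\psi(y)\,d\nu(y).
$$
The simple poles at $x=\pm1$ cancel by symmetry, which proves the
continuation. At $\alpha=1$ the right hand side is $\psi$.

Fix $\xi$ on the unit circle and let $D(\alpha)$ be multiplication by
$\Gamma(e^{-2\gamma}\alpha^{-1}x^\pm\xi^\pm)$. By (\ref{beta}),
$$
 \calM(\beta)D(\alpha\beta)\calM(\alpha)=D(\alpha)\calM(\alpha\beta)D(\beta)
$$
for $|\alpha|,|\beta|<1$ close to $1$. Continue this identity to
$\beta=1/\alpha$ on the unit circle. Since $D(1)=D(\alpha)D(1/\alpha)=1$,
we get $\calM(1/\alpha)\calM(\alpha)=1$. The relation
$\calM(\alpha)^*=\calM(\bar\alpha)$ extends to $|\alpha|=1$ on holomorphic
functions by continuity. So $\calM(\alpha)$ is unitary.
\end{proof}

\end{document}
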